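\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newcommand{\nb}{\widetilde{\nabla}_{1/2}}
\DeclareMathOperator{\mad}{mad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Defective choosability of graphs excluding a subgraph]{A short proof of defective choosability\\ for graphs excluding a subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ossona de Mendez, Oum and Wood (2019) proved that a graph with no $K_{s,t}^*$ subgraph can be coloured from arbitrary lists of size $s$, with monochromatic degrees bounded by an explicit function of $s$, $t$ and two density parameters. We give a short self-contained proof with the same bound. In place of light edges and induction on subgraphs, it uses one minimal set of vertices whose defect constraints cannot all be met. A small change to the final count improves the order of the bound for each fixed $s\geq 3$.
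\end{abstract}

\maketitle

\section{Introduction}

A colouring of a graph has \emph{defect} $d$ if no vertex shares its colour with more than $d$ of its neighbours. An \emph{$s$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $s$ colours, and an \emph{$L$-colouring} picks a colour from $L(v)$ for each $v$. A graph is \emph{$(s,d)$-choosable} if it has an $L$-colouring with defect $d$ for every $s$-list assignment $L$. See \cite{Survey} for background. All graphs here are finite and simple.

Archdeacon \cite{Archdeacon} showed that three colours give bounded defect on any fixed surface. Edwards, Kang, Kim, Oum and Seymour \cite{EKKOS} showed that $s$ colours give bounded defect when $K_{s+1}$ is excluded as a minor. Ossona de Mendez, Oum and Wood \cite{OOW} derived both results from one theorem about an excluded subgraph, and that theorem is the subject of this paper.

The graph $K_{s,t}^*$ consists of a set $S$ of $s$ vertices, $t$ further vertices each adjacent to all of $S$, and, for each pair in $S$, one more vertex adjacent to just that pair. Two measures of density are needed. The first is $\mad(G)$, the largest average degree of a subgraph of $G$. The second is $\nb(G)$, the largest value of $|E(H)|/|V(H)|$ over all graphs $H$ that become a subgraph of $G$ after each edge is subdivided at most once.

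\begin{THM}[\cite{OOW}]
\label{IntroMain}
If $G$ has no $K_{s,t}^*$ subgraph, then $G$ is $(s,d)$-choosable for some $d$ determined by $s$, $t$, $\mad(G)$ and $\nb(G)$.
\end{THM}

We prove this with exactly the value of $d$ given in \cite{OOW}; see Theorem~\ref{main}.

The original proof has three stages. First, following Lih, Song, Wang and Zhang \cite{LSWZ}, an induction over subgraphs, with separate reductions for vertices and edges, turns the problem into one about \emph{light edges} (edges with both ends of small degree). Second, a subgraph admitting neither reduction is split at a degree threshold, so that its vertices of low degree form an independent set. Third, these vertices are counted by extending an argument from \cite{EKKOS}.

Bria\'nski, Hickingbotham and Wood \cite{BHW} gave a short greedy argument that bounds the defect of $K_{s,t}$-subgraph-free graphs in terms of the strong $2$-colouring number. To reach Theorem~\ref{IntroMain} that way, one needs a further theorem bounding this number in terms of $\nb$, and the value of $d$ from \cite{OOW} is not recovered. In the special case of $K_{s+1}$-minor-free graphs, Gu and Xu \cite{GX} recently determined the optimal defect asymptotically, by a much longer argument.

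Our proof replaces the first two stages by a single choice. We colour the whole graph, but impose the defect bound only on a set $B$ of vertices, and we take $B$ minimal such that this is impossible. The structure to be counted can be read off from $B$ directly. No light edges or degree threshold are needed, and the colouring argument deletes nothing from the graph.

The new step is this use of a minimal set, in Lemma~\ref{core}. The two ways of recolouring within it are familiar: the first appears in the light edge lemma \cite{LSWZ,OOW}, and the second is the usual greedy step, as in \cite{BHW}. The count in Lemma~\ref{count} is the one from \cite{EKKOS,OOW}. Liu and Wood \cite{LW1,LW2} stated it for arbitrary vertex sets, which is the form we need, and we prove it in full.

Section~\ref{MainProof} contains the entire proof and relies on no outside result. Section~\ref{Smaller} improves the defect bound and applies the improvement to graphs with linear crossing number.

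\section{Main Proof}
\label{MainProof}

We begin with a structure found in every graph that is not $(s,d)$-choosable.

\begin{LEM}
\label{core}
Let $s\geq 1$ and $d\geq 0$ be integers. If $G$ is not $(s,d)$-choosable, then there are disjoint sets $A,B\subseteq V(G)$ with $B\neq\emptyset$ such that each vertex in $A$ has at least $s$ neighbours in $B$, and each vertex in $B$ has at least $s+d$ neighbours in $A\cup B$.
\end{LEM}

\begin{proof}
Fix an $s$-list assignment $L$ that admits no colouring with defect $d$. Say an $L$-colouring of $G$ \emph{satisfies} a set if each vertex in the set has at most $d$ neighbours of its own colour. Let $B$ be a minimal set that no $L$-colouring satisfies, so $B\neq\emptyset$. Let $A$ consist of all vertices outside $B$ with at least $s$ neighbours in $B$.

Suppose that some $v\in B$ has fewer than $s+d$ neighbours in $A\cup B$. Take an $L$-colouring that satisfies $B\setminus\{v\}$. If more than $d$ of these neighbours have the colour of $v$, then the neighbours of $v$ in $A\cup B$ use at most $s-1$ colours, and we give $v$ a colour from $L(v)$ that none of them has. Next, give each vertex outside $A\cup B$ a colour from its list that is missing from its at most $s-1$ neighbours in $B$.

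Neither step gives a vertex in $B\setminus\{v\}$ a new neighbour of its own colour. Moreover, $v$ now has at most $d$ neighbours of its own colour in $A\cup B$, and none elsewhere. Thus $B$ is satisfied, which is a contradiction.
\end{proof}

For a graph $G$ and integers $s\geq 2$ and $t\geq 1$, write $\delta:=\mad(G)$ and $\delta_1:=2\nb(G)$, and let
\[
c:=\tfrac12\delta_1+(t-1)\kappa,
\qquad\text{where}\qquad
\kappa:=\begin{cases}
\tfrac12\delta_1 & \text{if } s=2,\\[2pt]
\binom{\lfloor\delta_1\rfloor}{s-1} & \text{if } s\geq 3.
\end{cases}
\]
The function $N_1(s,t,\delta,\delta_1)$ of \cite{OOW} is then
\[
N_1:=(\delta-s)c+\delta,
\]
and for $s=1$ it is $N_1:=t-1$.

\begin{LEM}
\label{count}
Let $s\geq 2$, and let $G$ have no $K_{s,t}^*$ subgraph. If $A,B\subseteq V(G)$ are disjoint and each vertex in $A$ has at least $s$ neighbours in $B$, then $|A|\leq c|B|$.
\end{LEM}

\begin{proof}
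Choose a graph $H$ on $B$, with as many edges as possible, together with distinct vertices $w_{xy}\in A$ for $xy\in E(H)$, where $w_{xy}$ is adjacent in $G$ to $x$ and $y$. Every subgraph of $H$ has average degree at most $\delta_1$, so $|E(H)|\leq\frac12\delta_1|B|$. Also, $H$ has at most $\kappa|B|$ cliques of size $s$. For $s=2$ these are the edges. For $s\geq 3$, repeatedly delete a vertex of minimum degree; each deletion destroys at most $\binom{\lfloor\delta_1\rfloor}{s-1}$ of them.

Let $U$ be the set of unchosen vertices in $A$. By maximality, the neighbours in $B$ of any vertex in $U$ form a clique in $H$, of size at least $s$. An $s$-clique of $H$ has at most $t-1$ common neighbours in $U$, since $t$ of them would form $K_{s,t}^*$ with the clique and the vertices $w_{xy}$ of its edges. Hence $|A|=|E(H)|+|U|\leq\frac12\delta_1|B|+(t-1)\kappa|B|$.
\end{proof}

One degree count now gives the precise form of Theorem~\ref{IntroMain}.

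\begin{THM}
\label{main}
Let $s,t\geq 1$ be integers. If $G$ has no $K_{s,t}^*$ subgraph, then $G$ is $(s,d)$-choosable with $d:=\max\{0,\lfloor N_1\rfloor-s+1\}$.
\end{THM}

\begin{proof}
If $s=1$, then $G$ has maximum degree at most $t-1=d$. So let $s\geq 2$, and suppose that $G$ is not $(s,d)$-choosable. Take $A$ and $B$ from Lemma~\ref{core}. Summing the degrees in $G[A\cup B]$ gives
\[
s\,|A\cup B|+d\,|B|\leq\delta\,|A\cup B|.
\]
Thus $\delta\geq s$, and Lemma~\ref{count} gives $d\leq(\delta-s)(c+1)=N_1-s$. This contradicts the choice of $d$.
\end{proof}

The maximum with $0$ is left implicit in \cite{OOW}. It matters only when $\mad(G)<s$, where the formula can be negative.

\section{Smaller Defect}
\label{Smaller}

Leaving $U$ out of the final degree count replaces the coefficient $\delta-s$ of $(t-1)\kappa$ by $s$. This is an improvement when $\delta>2s$. We keep the notation of Section~\ref{MainProof}.

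\begin{THM}
\label{better}
Let $s\geq 2$ and $t\geq 1$. If $G$ has no $K_{s,t}^*$ subgraph and $\delta\geq s$, then $G$ is $(s,d)$-choosable for every integer
\[
d>(\delta-s)(1+\tfrac12\delta_1)+s(t-1)\kappa.
\]
\end{THM}

\begin{proof}
Suppose not. Take $A$ and $B$ from Lemma~\ref{core}, and $H$ and $U$ from the proof of Lemma~\ref{count}. A vertex in $U$ with $k\geq s$ neighbours in $B$ is a common neighbour of $\binom{k}{s}\geq k/s$ of the $s$-cliques of $H$. There are at most $\kappa|B|$ such cliques, each with at most $t-1$ common neighbours in $U$. So at most $s(t-1)\kappa|B|$ edges join $U$ to $B$.

Let $W:=(A\setminus U)\cup B$. Summing the degrees in $G[W]$ gives
\[
s\,|W|+d\,|B|-s(t-1)\kappa\,|B|\leq\delta\,|W|.
\]
Since $|W|=|B|+|E(H)|\leq(1+\frac12\delta_1)|B|$, this contradicts the choice of $d$.
\end{proof}

Note that $\delta\leq\delta_1$, and that the defect is $0$ when $\delta<s$. So for fixed $s\geq 3$, the bound $O(t\delta\delta_1^{s-1})$ of Theorem~\ref{main} becomes $O(t\delta_1^{s-1})$.

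For example, let $g,k\geq 0$ be integers. A graph is \emph{$k$-close to Euler genus $g$} if each of its subgraphs $F$ can be drawn on a surface of Euler genus $g$ with at most $k|E(F)|$ crossings. It is shown in \cite[Section~4]{OOW} that such a graph has $\delta_1=O(\sqrt{(k+1)(g+1)})$ and has no $K_{3,t}$ subgraph for $t=3k(2g+3)(2g+2)+2$. The defect obtained there with three colours is $O((k+1)^{5/2}(g+1)^{7/2})$. Theorem~\ref{better} lowers both exponents.

\begin{COR}
If $G$ is $k$-close to Euler genus $g$, then $G$ is $(3,d)$-choosable with $d=O((k+1)^2(g+1)^3)$.
\end{COR}

\end{document}
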